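\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Int}{int}

\title{Non-complex cobordisms from positive braid knots to torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $g\geq 1$ we construct a positive braid knot $K_0$ and a positive torus knot $K_1$ that are joined by a cobordism of genus $g=g_4(K_1)-g_4(K_0)$, although every genus $g$ cobordism from $K_0$ to $K_1$ has a local maximum. Hence no complex cobordism joins them. This answers in the negative a question of Borodzik and Tru\"ol about strongly quasipositive fibered knots. Our cobordisms are symplectic, so the Boileau--Orevkov theorem does not extend from surfaces in the ball to cobordisms, even between positive braid knots.
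\end{abstract}
\maketitle

\section{Introduction}

A \emph{cobordism} from a knot $K_0$ to a knot $K_1$ is a smooth, compact, connected, oriented surface $\Sigma\subset S^3\times[0,1]$ bounded by $-K_0\times\{0\}$ and $K_1\times\{1\}$. Its genus is at least $|g_4(K_1)-g_4(K_0)|$, where $g_4$ is the smooth $4$-genus, and $\Sigma$ is \emph{optimal} if equality holds. It is \emph{ribbon} if the height function on $\Sigma$ is Morse and has no interior local maximum. It is \emph{complex} if it is the piece of a non-singular algebraic curve in $\C^2$ lying between two concentric round spheres transverse to the curve.

The two ends of a complex cobordism are quasipositive \cite{BO}. The cobordism is optimal by the work of Kronheimer and Mrowka \cite{KM}, and it is ribbon from the inner knot to the outer one by the maximum principle. Feller \cite{Feller} asked whether, conversely, quasipositive knots joined by an optimal cobordism are always joined by a complex one. He showed that this holds for $T_{2,n}$ and a positive torus knot of braid index $3$ or $4$. He also showed that the usual way of producing optimal cobordisms between positive braid knots, by adding generators to a braid word, always yields complex cobordisms.

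Borodzik and Tru\"ol \cite{BT} found counterexamples to Feller's general question. They modify the two knots within their concordance classes, using connected sums or satellites with slice knots. The examples are thus concordant to pairs that do admit a complex cobordism. This method is not expected to work for strongly quasipositive fibered knots, since by a conjecture of Baker \cite{Baker} each concordance class contains at most one such knot. Borodzik and Tru\"ol left the following case open.

\begin{quest}[\cite{BT}]\label{quest:BT}
If two strongly quasipositive fibered knots are joined by an optimal cobordism, must they be joined by a complex cobordism?
\end{quest}

A \emph{positive braid knot} is a knot obtained by closing a word in the positive Artin generators. Such knots are strongly quasipositive, and they are fibered \cite{Stallings}. We show that the answer to Question~\ref{quest:BT} is no, even for these knots and even when one of the two is a torus knot.

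\begin{thm}\label{thm:main}
Let $g\geq1$, let $N\geq 2g+3$ be coprime to $6$, and let $q\equiv 2\pmod{2N}$ be sufficiently large. Put $K_1=T_{N,q}$. There is a positive braid knot $K_0$ with $g_4(K_0)=g_4(K_1)-g$ such that
\begin{enumerate}
\item there is a cobordism of genus $g$ from $K_0$ to $K_1$;
\item no cobordism of genus $g$ from $K_0$ to $K_1$ is ribbon.
\end{enumerate}
In particular, $K_0$ and $K_1$ are joined by an optimal cobordism, but not by a complex one.
\end{thm}

For example, for $g=1$ one can take $K_1=T_{5,62}$, with $K_0$ the closure of an explicit positive braid on $7$ strands. An example with $g=0$ would disprove Baker's conjecture, and with it the slice-ribbon conjecture \cite{Baker}.

As in \cite{BT}, the obstruction is a bound of Livingston \cite{Livingston}. What is new is the cobordism. We start with a braided surface for $K_1$ in a bidisk, and remove a ball made of two smaller bidisks and a tube. The tube carries two sheets of the surface. It lies over an arc that crosses itself, and it is embedded because it carries different sheets on its two passages over the crossing. Separating fibers over an overlap in the base is an idea familiar from symplectic folding \cite{LM}.

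Connected sums give pairs that need many local maxima.

\begin{cor}\label{cor:maxima}
For each $g\geq1$ there are positive braid knots $K_0,K_1$ with an optimal cobordism of genus $g$ from $K_0$ to $K_1$, such that every such cobordism has at least $g/2$ local maxima.
\end{cor}

Call a cobordism $\Sigma$ \emph{symplectic} if there is a $1$-form $\lambda$ on $S^3\times[0,1]$ with the following properties. The form $d\lambda$ is symplectic and positive on $\Sigma$. The Liouville field of $\lambda$ points inward along $S^3\times\{0\}$ and outward along $S^3\times\{1\}$. On each of these spheres $\ker\lambda$ is isotopic to the standard contact structure, and $\lambda$ is positive on $K_0$ and $K_1$. Complex cobordisms are symplectic.

\begin{thm}\label{thm:symplectic}
The optimal cobordisms in Theorem~\ref{thm:main} can be chosen symplectic.
\end{thm}

By Boileau--Orevkov \cite{BO} and Rudolph \cite{RudolphAlg}, a knot type that occurs as the positively transverse boundary of a symplectic surface in $B^4$ also bounds a complex curve. Theorems~\ref{thm:main} and~\ref{thm:symplectic} show that the corresponding statement for cobordisms fails among positive braid knots. The closest earlier results concern Lagrangian cobordisms. Dimitroglou Rizell and Golovko \cite{DG} constructed non-regular concordances between Lagrangian fillable knots. Golovko and Kom\'arek \cite{GK} constructed non-decomposable cobordisms of positive genus between stabilized Legendrian knots.

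Our construction does not address Feller's question in the case where both knots are torus knots. It also suggests two further questions.

\begin{quest}
Can $K_0$ in Theorem~\ref{thm:main} be chosen to be an L-space knot?
\end{quest}

\begin{quest}
Are the pairs in Theorem~\ref{thm:main} joined by exact Lagrangian cobordisms between Legendrian representatives of maximal Thurston--Bennequin number?
\end{quest}

\subsubsection*{Organization.}
Section~\ref{sec:background} fixes conventions and states the known results that we use. Theorem~\ref{thm:main} and Corollary~\ref{cor:maxima} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:symplectic} in Section~\ref{sec:symplectic}. Section~\ref{sec:example} writes out the example with $K_1=T_{5,62}$.

\section{Background on braids and double branched covers}\label{sec:background}

\subsection{Braids and braided surfaces}

Let $E\subset\C$ be the closed unit disk, and let $P=\{p_1<\dots<p_N\}$ be a set of real points in its interior. We regard the braid group $B_N$ as the mapping class group of $(E,P)$. Braids are composed as maps, so the rightmost factor acts first. The generator $\sigma_i$ is the positive half twist about the segment $s_i=[p_i,p_{i+1}]$, which we orient from left to right. Equalities of arcs are understood up to isotopy relative to $P$.

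Put $\delta=\sigma_1\cdots\sigma_{N-1}$. Then $\delta(s_i)=s_{i+1}$ for $i\leq N-2$, and the closure of $\delta^q$ is $T_{N,q}$. If $\Delta$ is the half twist on all strands, then $\Delta^2=\delta^N$ is central, $\Delta\sigma_i=\sigma_{N-i}\Delta$, and each $\Delta\sigma_i^{-1}$ is a positive braid \cite{Garside}. This gives the following standard fact.

\begin{lem}\label{lem:positive}
If $\alpha\in B_N$ is represented by a word with at most $k$ negative letters, then $\Delta^k\alpha$ is a positive braid.
\end{lem}

A \emph{positively braided surface} over a disk $D\subset\C$ is a properly embedded surface $F\subset D\times\Int E$ whose projection to $D$ is a branched covering, and which near each ramification point is a complex curve $(y-y_0)^2=c(x-x_0)$, with $c\neq0$ and $x_0\in\Int D$. It is oriented by the projection. Its boundary in $\partial(D\times E)\cong S^3$ is the closure of its monodromy around $\partial D$.

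A braid is \emph{quasipositive} if it is a product of conjugates of the $\sigma_i$. A quasipositive braid in $B_N$ with exponent sum $w$ is the monodromy of a positively braided surface with $w$ ramification points, hence with Euler characteristic $N-w$ \cite{RudolphAlg,RudolphBraided}. If its closure is a knot $K$, then by \cite{KM,RudolphSlice}
\begin{equation}\label{eq:genus}
2g_4(K)=w-N+1.
\end{equation}

\subsection{Fox colorings}

Let $\Sigma_2(K)$ be the double branched cover of a knot $K$, and write
\[
d(K)=\dim_{\F_3}H_1(\Sigma_2(K);\F_3).
\]
The space of Fox $3$-colorings of $K$ has dimension $d(K)+1$, see \cite{Przytycki}. Moreover, $d(K)=0$ if $3$ does not divide $\det K$.

Let $B_N$ act on $\F_3^N$, with $\sigma_i$ changing two coordinates by
\[
(x_i,x_{i+1})\longmapsto(x_{i+1},\,2x_{i+1}-x_i).
\]
The colorings of a closed braid are the fixed vectors of the braid. Let $e_1,\dots,e_N$ be the standard basis, let $\mathbf 1=(1,\dots,1)$, and put $a_i=e_i+e_{i+1}$ for $i<N$. Every braid fixes $\mathbf 1$.

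\begin{lem}\label{lem:action}
This action has the following properties.
\begin{enumerate}
\item Each $\sigma_i^3$ acts trivially.
\item The full twist $(\sigma_i\sigma_{i+1})^3$ acts on the coordinates $i,i+1,i+2$ by the involution
\[
(x,y,z)\longmapsto 2(x-y+z)(1,1,1)-(x,y,z).
\]
\item We have $\delta a_i=-a_{i+1}$ for $i\leq N-2$.
\item If $N$ is odd, then $\delta^{2N}$ acts trivially.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sigma_i^kx=x+k(x_{i+1}-x_i)a_i$, which gives (1). The formula
\[
\delta x=(x_N,\,2x_N-x_1,\,\dots,\,2x_N-x_{N-1})
\]
gives (3). Put $b=-(a_1+\dots+a_{N-1})$. The same formula gives $\delta a_{N-1}=-b$ and $\delta b=-a_1$. Thus $\delta^N$ acts by $(-1)^N$ on the span of the $a_i$, which is the kernel of the alternating sum $x_1-x_2+\cdots$. For odd $N$, the vector $\mathbf 1$ has alternating sum $1$. Hence
\[
\delta^Nx=2(x_1-x_2+\dots+x_N)\mathbf 1-x,
\]
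and this map is an involution. This proves (4), and the case $N=3$ is (2).
\end{proof}

\subsection{Livingston's obstruction}

We need the following special case of Livingston's inequalities, also stated in \cite[Section 2.2]{BT}.

\begin{thm}[{\cite[Corollary 5.4]{Livingston}}]\label{thm:livingston}
Let $\Sigma$ be a cobordism of genus $g$ from $K_0$ to $K_1$ whose height function is Morse with $c_2$ local maxima. Then
\[
c_2\geq\frac{d(K_0)-d(K_1)}{2}-g.
\]
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first give a general construction of cobordisms, and then choose braids for which Theorem~\ref{thm:livingston} applies.

Fix integers $4\leq m<N$. Put $\rho=\delta^{N-5}\in B_N$, so that $\rho(s_4)=s_{N-1}$. For a braid $\gamma\in\langle\sigma_2,\dots,\sigma_m\rangle\cong B_m$, let $\gamma'\in B_{N+m-2}$ be its image under $\sigma_i\mapsto\sigma_{i+N-3}$. We include $B_N$ in $B_{N+m-2}$ on the first $N$ strands. Thus $\gamma'$ lies on the last $m$ strands, two of which belong to the first $N$.

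\begin{prop}\label{prop:cobordism}
Let $\beta\in B_N$ and $\gamma\in\langle\sigma_2,\dots,\sigma_m\rangle$ be quasipositive in these respective braid groups. Suppose that
\[
\gamma\beta(s_2)=s_4
\]
as oriented arcs. Suppose also that the closure $K_0$ of
\[
\alpha=\gamma'\,\rho\beta\rho^{-1}\in B_{N+m-2}
\]
and the closure $K_1$ of $\gamma\beta\in B_N$ are knots. Then there is a cobordism from $K_0$ to $K_1$ of genus
\[
\frac{m-2}{2}=g_4(K_1)-g_4(K_0).
\]
\end{prop}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[fill=gray!20] (-1,-1) circle (0.36) node {$D_1$};
\draw[fill=gray!20] (1,-1) circle (0.36) node {$D_2$};
\draw[thick,->] (-0.745,-0.745) -- (0.6,0.6)
 .. controls (1.6,1.6) and (2.6,0.4) .. (2.6,-0.7)
 .. controls (2.6,-1.8) and (1.4,-2.1) .. (0,-2.1);
\draw[thick] (0,-2.1)
 .. controls (-1.4,-2.1) and (-2.6,-1.8) .. (-2.6,-0.7)
 .. controls (-2.6,0.4) and (-1.6,1.6) .. (-0.6,0.6) -- (0.745,-0.745);
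\node at (0,0.35) {$0$};
\node at (-0.7,-0.3) {$s_4$};
\node at (0.7,-0.3) {$s_2$};
\node at (-1.6,-1.1) {$\beta$};
\node at (1.6,-1.1) {$\gamma$};
\node at (2.85,-0.7) {$\ell$};
\end{tikzpicture}
\caption{The immersed arc $\ell$. The tube over $\ell$ surrounds $s_4$ on its first passage over $0$, and $s_2$ on its second.}
\label{fig:arc}
\end{figure}

\begin{proof}
\emph{Step 1: a surface for $K_1$.}
Let $D\subset\C$ be a large round disk centered at $0$. Let $D_1,D_2$ be small round disks centered at $-1-i$ and $1-i$, respectively. Let $\ell$ be the immersed arc in Figure~\ref{fig:arc}. It leaves $D_1$ along the diagonal through $0$, runs clockwise below $D_2$ and then below $D_1$, and follows the other diagonal through $0$ to $D_2$. Let $Y$ be the union of the two segments of $\ell$ that join $0$ to $D_1$ and to $D_2$.

Choose a positively braided surface $F$ in $X_1=D\times E$ as follows.
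\begin{itemize}
\item Over a neighborhood of $Y$, it is the product with $P$.
\item Over $D_1$, it has monodromy $\beta$, based at $Y\cap D_1$.
\item Over $D_2$, it has monodromy $\gamma$, based at $Y\cap D_2$. There it consists of an $m$-sheeted surface in $D_2\times\Int E_2$ and $N-m$ constant sheets. Here $E_2\subset\Int E$ is a round disk surrounding exactly the points $p_2,\dots,p_{m+1}$.
\end{itemize}
Since $D$ deformation retracts to $D_1\cup Y\cup D_2$, these data extend over $D$ without further ramification. The monodromy around $\partial D$ is $\gamma\beta$, so $\partial F=K_1$.

\smallskip
\emph{Step 2: the inner ball.}
Thicken $\ell$ to a thin immersed strip $S$, with ends on $\partial D_1$ and $\partial D_2$ and with long sides transverse to these circles. We obtain an abstract disk $\Omega=D_1\cup S\cup D_2$ and an immersion $\iota\colon\Omega\to D$. Its only overlap is a small square $Q$ around $0$, over which $F$ equals $Q\times P$.

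The pullback of $(X_1,F)$ to $S$ is a trivial bundle of marked disks. Transport the arc $s_4$ along $S$, starting at $D_1$ and keeping it constant until the first passage through $Q$ is complete. Between the two passages, $\ell$ encircles $D_2$ and then $D_1$ clockwise. The arc therefore returns to $Q$ as $\beta^{-1}\gamma^{-1}(s_4)$, which is isotopic to $s_2$. Perform this isotopy just before the second passage.

This gives a smooth family of oriented arcs $u_x\subset\Int E$, for $x\in S$. Each $u_x$ meets the fiber of $F$ over $\iota(x)$ exactly in its endpoints. It equals $s_4$ from $D_1$ through the first passage, and $s_2$ from the second passage to $D_2$. Thicken the arcs to a smooth family of closed disk neighborhoods $G_x$, all of the same small area, containing no further points of $F$. Since $s_2$ and $s_4$ are disjoint, we can take the disks so thin that the two disks over each point of $Q$ are disjoint. We can also arrange that $G_x\subset\Int E_2$ at the final end of $S$.

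Choose a round disk $E_1\subset\Int E$ so large that $D_1\times\Int E_1$ contains the part of $F$ over $D_1$ and the disks at the initial end of $S$. Set
\[
X_0=(D_1\times E_1)\ \cup\ \bigcup_{x\in S}\{\iota(x)\}\times G_x\ \cup\ (D_2\times E_2).
\]
The middle piece, which we call the tube, is an embedded $1$-handle joining two disjoint $4$-balls. After rounding corners, $X_0$ is therefore a smooth $4$-ball in $\Int X_1$. The surface $F_0=F\cap X_0$ consists of an $N$-sheeted and an $m$-sheeted braided surface, joined by two bands.

\smallskip
\emph{Step 3: the inner knot.}
We claim that $\partial F_0\subset\partial X_0$ is the closure of $\alpha$. Let $R$ be a rectangle, divided from left to right into three rectangles $R_-,R_0,R_+$. Mark $N-2$, $2$ and $m-2$ points in them, respectively, along a horizontal line. Identify the marked disk $E_1$ with $R_-\cup R_0$ by $\rho$ followed by the order-preserving identification. Identify $E_2$ with $R_0\cup R_+$ by the order-preserving identification. Then $s_4\subset E_1$ and $s_2\subset E_2$ both become the oriented segment between the marked points of $R_0$. The two monodromies become $\rho\beta\rho^{-1}$ and $\gamma'$.

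Complete the two braided surfaces by constant sheets, and join them by a product over $S$. The result is a braided surface $F'\subset\Omega\times R$ whose boundary is the closure of $\alpha$. Consider
\[
X'=\bigl(D_1\times(R_-\cup R_0)\bigr)\cup(S\times R_0)\cup\bigl(D_2\times(R_0\cup R_+)\bigr).
\]
The pairs $(X_0,F_0)$ and $(X',F'\cap X')$ are obtained from the same two pairs by attaching the product of $S$ with a twice-marked disk. In both cases the attaching maps preserve fibers, and identify this disk with a neighborhood of the distinguished oriented segment. Such identifications are unique up to isotopy. Indeed, an orientation-preserving diffeomorphism of a twice-marked disk that fixes the marked points is isotopic to the identity when the boundary is allowed to move. So the two pairs are diffeomorphic after rounding corners.

The closure of the complement of $X'$ in $\Omega\times R$ consists of $(S\cup D_2)\times R_-$ and $(D_1\cup S)\times R_+$. The surface $F'$ has only constant sheets in these pieces. Each piece is thus the product of an interval with a trivial tangle in a $3$-ball, attached to $X'$ along one end. Adding these collars does not change the pair. Hence $(X_0,F_0)\cong(\Omega\times R,F')$, which proves the claim.

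\smallskip
\emph{Step 4: the cobordism.}
By the disk theorem \cite{Palais}, $X_1\setminus\Int X_0$ is diffeomorphic to $S^3\times[0,1]$. It contains the surface $\Sigma=F\setminus\Int F_0$, bounded by $-K_0$ and $K_1$. The surface $F$ is connected, because it has no closed components and its boundary is a knot. As $\partial F_0$ is a single circle, $\Sigma$ is connected too.

The braids $\alpha$ and $\gamma\beta$ have the same exponent sum $w$. We have $\chi(F)=N-w$ and $\chi(F_0)=N+m-w-2$. Hence $\chi(\Sigma)=2-m$, and $\Sigma$ has genus $(m-2)/2$. By \eqref{eq:genus}, this equals $g_4(K_1)-g_4(K_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=2g+2$, so that $4\leq m<N$, and write $q=2+2Nk$. Define
\[
\theta=(\sigma_1\sigma_2)^3,\qquad
\mu=\theta^{-1}\delta^q\theta,\qquad
\gamma=(\sigma_2\sigma_3)^3\kappa,\qquad
\beta=\gamma^{-1}\mu.
\]
Here $\kappa$ is a product of the cubes $\sigma_2^3,\dots,\sigma_m^3$, to be chosen below independently of $k$. The closure of $\gamma\beta=\mu$ is $K_1=T_{N,q}$. Let $K_0$ be the closure of $\alpha=\gamma'\rho\beta\rho^{-1}$. We verify four properties.

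\smallskip
\emph{(a) We have $\mu(s_2)=s_4$.}
The braid $\theta$ is the full twist on the first three strands, so it preserves the oriented arcs $s_2$ and $s_4$. The full twist $\Delta^2$ preserves them as well. Since $\delta^q=\Delta^{4k}\delta^2$ and $\delta^2(s_2)=s_4$, the claim follows.

\smallskip
\emph{(b) For a suitable $\kappa$, the link $K_0$ is a knot.}
The permutation of $\mu$ is $\tau\colon j\mapsto j+2\pmod N$, which is an $N$-cycle. Let $A=\{2,\dots,m+1\}$, and let $\pi$ be the first-return map of $\tau$ to $A$. It is an $m$-cycle. Put $z=\pi^{-1}(3)$ and $\pi_0=\pi\circ(3\ z)$. Then $\pi_0$ fixes $3$ and cyclically permutes the other $m-1$ elements of $A$. Extend it by the identity outside $A$. The cubes $\sigma_2^3,\dots,\sigma_m^3$ induce the adjacent transpositions of $A$, so we can choose $\kappa$ with permutation $\pi_0^{-1}$.

Now $\beta$ has permutation $\pi_0\tau$. Each of its orbits meets $A$, and its first-return map to $A$ is $\pi_0\pi=\pi_0^2\circ(3\ z)$. Since $m-1$ is odd, $\pi_0^2$ is an $(m-1)$-cycle on $A\setminus\{3\}$. Thus $\pi_0\pi$ is an $m$-cycle, and the permutation of $\beta$ is an $N$-cycle.

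It follows that $\rho\beta\rho^{-1}$ induces a cycle on $\{1,\dots,N\}$. The braid $\gamma'$ induces a cycle on $\{N-1\}\cup\{N+1,\dots,N+m-2\}$. These two cycles share exactly one element, so their product is a cycle on all $N+m-2$ strands.

\smallskip
\emph{(c) For large $k$, the braid $\alpha$ is positive and $\beta$ is quasipositive.}
We have
\[
\rho\beta\rho^{-1}=\Delta^{4k}\cdot\rho\gamma^{-1}\theta^{-1}\delta^2\theta\rho^{-1},
\]
and the second factor does not depend on $k$. By Lemma~\ref{lem:positive}, this braid is positive for large $k$. The braids $\gamma$ and $\gamma'$ are positive by definition.

\smallskip
\emph{(d) We have $d(K_0)\geq 2g+1$.}
We compute with Lemma~\ref{lem:action}. In particular, $\kappa$ acts trivially and $\delta^q$ acts as $\delta^2$. We display only the first five coordinates, as the others are zero. The action of $\mu$ on $a_1$ and $a_2$ is given by
\begin{align*}
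a_1&\overset{\theta}{\longmapsto}-a_1
 \overset{\delta^q}{\longmapsto}(0,0,-1,-1,0)
 \overset{\theta^{-1}}{\longmapsto}(1,1,-1,-1,0),\\
a_2&\overset{\theta}{\longmapsto}-a_2
 \overset{\delta^q}{\longmapsto}(0,0,0,-1,-1)
 \overset{\theta^{-1}}{\longmapsto}(0,0,0,-1,-1).
\end{align*}
Over $\F_3$ we also have
\begin{align*}
\gamma(1,1,0,0,0)&=(1,1,-1,-1,0),\\
\gamma(0,1,1,-1,-1)&=(0,0,0,-1,-1).
\end{align*}
Therefore
\begin{equation}\label{eq:beta}
\beta a_1=a_1,\qquad \beta a_2=a_2-a_4.
\end{equation}
Since $N-5$ is even, $\rho a_i=a_{i+N-5}$ for $1\leq i\leq4$. So $\rho\beta\rho^{-1}$ fixes $a_{N-4}$ and sends $a_{N-3}$ to $a_{N-3}-a_{N-1}$.

The braid $\gamma'$ changes only the coordinates $N-1,N,N+1$, on which it acts by the involution in Lemma~\ref{lem:action}(2). This involution sends $(-1,-1,1)$ to $(0,0,1)$. Hence
\[
a_{N-3}+e_{N+1}
\ \overset{\rho\beta\rho^{-1}}{\longmapsto}\
a_{N-3}-a_{N-1}+e_{N+1}
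\ \overset{\gamma'}{\longmapsto}\
a_{N-3}+e_{N+1}.
\]
The vectors $\mathbf 1$, $a_{N-4}$ and $e_j$ for $j\geq N+2$ are fixed by both factors of $\alpha$. So $\alpha$ fixes the $m$ linearly independent vectors
\[
\mathbf 1,\quad a_{N-4},\quad a_{N-3}+e_{N+1},\quad e_{N+2},\ \dots,\ e_{N+m-2}.
\]
This gives $d(K_0)\geq m-1=2g+1$.

\smallskip
By (a)--(c), $K_0$ is a positive braid knot, and Proposition~\ref{prop:cobordism} provides a cobordism from $K_0$ to $K_1$ of genus $g=g_4(K_1)-g_4(K_0)$.

Since $N$ is odd and $q$ is even, $\det T_{N,q}=N$. This is not divisible by $3$, so $d(K_1)=0$. By (d) and Theorem~\ref{thm:livingston}, every genus $g$ cobordism from $K_0$ to $K_1$ in Morse position satisfies
\[
c_2\geq\frac{2g+1}{2}-g>0,
\]
and so is not ribbon.

Finally, suppose that a complex cobordism joined the two knots. By \cite{KM}, the parts of the curve inside the two spheres realize the $4$-genera of their boundaries. The inner knot would then be $K_0$, and the cobordism would have genus $g$. It would also be ribbon from $K_0$ to $K_1$, a contradiction.
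\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maxima}]
Let $J_0,J_1$ be a pair constructed above in genus one, so that $d(J_0)\geq3$ and $d(J_1)=0$. Let $K_i$ be the connected sum of $g$ copies of $J_i$. These are positive braid knots, and $g_4(K_1)-g_4(K_0)=g$ by \eqref{eq:genus}. Summing $g$ copies of the genus one cobordism gives a cobordism of genus $g$. Since $d$ is additive under connected sum, Theorem~\ref{thm:livingston} gives $c_2\geq 3g/2-g=g/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:symplectic}}\label{sec:symplectic}

We show that every cobordism constructed in Proposition~\ref{prop:cobordism} is symplectic, keeping the notation of its proof. We use Thurston's device \cite{Thurston} of making the area of the base large.

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}]
Let $\omega_D,\omega_E$ be the standard area forms on $D$ and $E$, with radial primitives $\lambda_D,\lambda_E$. For $t>0$, put $\omega=t\omega_D+\omega_E$ on $X_1$. This form is positive on $F$ near the ramification points, where $F$ is complex. On the compact remainder of $F$, the form $\omega_D$ is positive. So $F$ is symplectic for large $t$. The Liouville field of $t\lambda_D+\lambda_E$ is radial and points out of $X_1$. This primitive is positive on $K_1$ for large $t$.

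It remains to find a suitable primitive near $X_0$. Enlarge $\Omega$ slightly. The immersion $\iota\times\mathrm{id}$ then identifies a neighborhood of $X_0$ with a subset of $\Omega\times E$, and we work there.

\smallskip
\emph{The base.}
Let $\Gamma\subset\Omega$ be the graph formed by $\partial D_1$, $\partial D_2$ and the two long sides of $S$. Orient the circles counterclockwise, and the long sides as in $\partial S$. Choose a positive $1$-form on each circle $\partial D_j$ whose integral is the area of $D_j$. The ends of $S$ occur in $\partial S$ with the opposite orientation. We can therefore choose positive $1$-forms on the long sides so that the total integral around $\partial S$ is the area of $S$.

The difference between these forms and $\iota^*\lambda_D$ has integral zero around each cycle of $\Gamma$. It is thus the differential of a function on $\Gamma$. This function extends smoothly to $\Omega$, because the four curves meet transversally. We obtain a primitive $\eta$ of $\iota^*\omega_D$ that is positive on all four curves. Its Liouville field $Z_\eta$ points out of $D_1$ and $D_2$ along their boundaries, and out of $S$ along its long sides.

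\smallskip
\emph{The fibers.}
For a smooth function $h$ on $\Omega\times E$, independent of $t$, consider the primitive
\[
\lambda'=t\eta+\lambda_E+dh.
\]
Its Liouville field is
\[
Z=Z_\eta+Z_E+V_h+O(1/t).
\]
Here $Z_E$ is the Liouville field of $\lambda_E$, and $V_h$ is the vertical field for which $\omega_E(V_h,\cdot)$ is the fiberwise differential of $h$.

The circles $\partial E_1$ over $D_1$, $\partial G_x$ over $S$, and $\partial E_2$ over $D_2$ sweep out three pairwise disjoint compact hypersurfaces. Along each of them, write $Z_\eta+Z_E$ as the sum of a tangent field and a vertical field $W$. On each fiber circle, the $1$-form $\varphi=\omega_E(W,\cdot)$ does not depend on this decomposition. Its integral is the enclosed area minus the derivative of that area along $Z_\eta$. The enclosed area is constant on each hypersurface, so the integral is positive.

We can therefore choose $h$ on the three hypersurfaces so that $\varphi+dh$ is a positive constant multiple of the length element on each fiber circle. Extend $h$ smoothly. Then $Z_\eta+Z_E+V_h$ points outward along all three hypersurfaces.

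\smallskip
\emph{The boundary.}
For large $t$, the field $Z$ now points out of each of the three pieces of $X_0$ along all their faces, except for the two ends of the tube. These ends lie inside $X_0$. Hence the corners of $X_0$ can be rounded so that $Z$ points outward along $\partial X_0$.

Near $K_0$, the set $X_0$ is locally the product of a region in the base with an open set in the fiber. Its only corners there lie over the vertices of $\Gamma$. We round these in the base, keeping $\eta$ positive on the boundary. Then $\eta$ is positive on $K_0$, and so is $\lambda'$ for large $t$.

On a contractible neighborhood of $X_0$ we have $\lambda'=t\lambda_D+\lambda_E+df$ for some function $f$. Cutting off $f$ gives a primitive $\lambda$ of $\omega$ on $X_1$ that equals $\lambda'$ near $X_0$ and $t\lambda_D+\lambda_E$ near $\partial X_1$. Round the corners of $X_1$ transversally to the radial field. The contact structures $\ker\lambda$ on $\partial X_0$ and $\partial X_1$ are symplectically filled by $X_0$ and $X_1$. They are therefore tight \cite{Gromov,EliashbergFilling}, and hence standard \cite{EliashbergContact}. The restriction of $\lambda$ to $X_1\setminus\Int X_0$ has all the required properties.
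\end{proof}

\section{Details of an example in genus one}\label{sec:example}

Take $g=1$, $N=5$ and $q=62$, so that $m=4$ and $\rho=1$. In the notation of the proof of Theorem~\ref{thm:main}, we have $\pi=(2\ 4\ 3\ 5)$ and $\pi_0=(2\ 4\ 5)$. We may take $\kappa=\sigma_4^3\sigma_3^3\sigma_2^3\sigma_3^3$. The knot $K_0$ is the closure of $\alpha=\gamma'\beta\in B_7$, where
\begin{align*}
\gamma'&=(\sigma_4\sigma_5)^3\sigma_6^3\sigma_5^3\sigma_4^3\sigma_5^3,\\
\beta&=\sigma_3^{-3}\sigma_2^{-3}\sigma_3^{-3}\sigma_4^{-3}(\sigma_2\sigma_3)^{-3}(\sigma_1\sigma_2)^{-3}(\sigma_1\sigma_2\sigma_3\sigma_4)^{62}(\sigma_1\sigma_2)^3.
\end{align*}
The word for $\beta$ has $24$ negative letters, and $\delta^{62}=\Delta^{24}\delta^2$ in $B_5$. So $\beta$ is a positive braid by Lemma~\ref{lem:positive}. Thus $\alpha$ is a positive braid with $248$ crossings, and its permutation is the cycle $(1\ 3\ 2\ 5\ 7\ 6\ 4)$. By \eqref{eq:genus}, $g_4(K_0)=121$ and $g_4(T_{5,62})=122$.

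Table~\ref{tab:colorings} lists four independent $3$-colorings of $K_0$, obtained from \eqref{eq:beta}. Hence $d(K_0)\geq3$, while $\det T_{5,62}=5$. There is a symplectic cobordism of genus one from $K_0$ to $T_{5,62}$, and there is no complex cobordism between them.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|}
\hline
$x=\gamma'\beta x$ & $\beta x$\\ \hline
$(1,1,1,1,1,1,1)$ & $(1,1,1,1,1,1,1)$\\ \hline
$(1,1,0,0,0,0,0)$ & $(1,1,0,0,0,0,0)$\\ \hline
$(0,1,1,0,0,1,0)$ & $(0,1,1,-1,-1,1,0)$\\ \hline
$(0,0,0,0,0,0,1)$ & $(0,0,0,0,0,0,1)$\\ \hline
\end{tabular}
\medskip
\caption{Four fixed vectors of $\alpha$ over $\F_3$.}
\label{tab:colorings}
\end{table}

\begin{thebibliography}{Rud83b}

\bibitem[Bak16]{Baker}
K.~L. Baker, \emph{A note on the concordance of fibered knots}, J. Topol. \textbf{9} (2016), 1--4.

\bibitem[BO01]{BO}
M.~Boileau and S.~Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{332} (2001), 825--830.

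\bibitem[BT26]{BT}
M.~Borodzik and P.~Tru\"ol, \emph{Non-complex cobordisms between quasipositive knots}, J. Math. Pures Appl. (9) \textbf{207} (2026), Paper No. 103842; arXiv:2504.04894.

\bibitem[DG25]{DG}
G.~Dimitroglou Rizell and R.~Golovko, \emph{Non-regular Lagrangian concordances between Lagrangian fillable Legendrian knots}, arXiv:2509.13594.

\bibitem[Eli90]{EliashbergFilling}
Y.~Eliashberg, \emph{Filling by holomorphic discs and its applications}, Geometry of low-dimensional manifolds, 2, London Math. Soc. Lecture Note Ser. \textbf{151} (1990), 45--67.

\bibitem[Eli92]{EliashbergContact}
Y.~Eliashberg, \emph{Contact $3$-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem[Fel16]{Feller}
P.~Feller, \emph{Optimal cobordisms between torus knots}, Comm. Anal. Geom. \textbf{24} (2016), 993--1025.

\bibitem[Gar69]{Garside}
F.~A. Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford (2) \textbf{20} (1969), 235--254.

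\bibitem[GK25]{GK}
R.~Golovko and D.~Kom\'arek, \emph{Non-decomposable Lagrangian cobordisms between Legendrian knots}, arXiv:2511.08731.

\bibitem[Gro85]{Gromov}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[KM93]{KM}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Gauge theory for embedded surfaces. I}, Topology \textbf{32} (1993), 773--826.

\bibitem[Liv21]{Livingston}
C.~Livingston, \emph{Critical point counts in knot cobordisms: abelian and metacyclic invariants}, arXiv:2106.16007.

\bibitem[LM95]{LM}
F.~Lalonde and D.~McDuff, \emph{The geometry of symplectic energy}, Ann. of Math. (2) \textbf{141} (1995), 349--371.

\bibitem[Pal60]{Palais}
R.~S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem[Prz98]{Przytycki}
J.~H. Przytycki, \emph{$3$-coloring and other elementary invariants of knots}, Knot theory (Warsaw, 1995), Banach Center Publ. \textbf{42} (1998), 275--295.

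\bibitem[Rud83a]{RudolphAlg}
L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology \textbf{22} (1983), 191--202.

\bibitem[Rud83b]{RudolphBraided}
L.~Rudolph, \emph{Braided surfaces and Seifert ribbons for closed braids}, Comment. Math. Helv. \textbf{58} (1983), 1--37.

\bibitem[Rud93]{RudolphSlice}
L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. \textbf{29} (1993), 51--59.

\bibitem[Sta78]{Stallings}
J.~R. Stallings, \emph{Constructions of fibred knots and links}, Algebraic and geometric topology, Part 2, Proc. Sympos. Pure Math. \textbf{32} (1978), 55--60.

\bibitem[Thu76]{Thurston}
W.~P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\end{thebibliography}

\end{document}
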